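\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
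\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\vpi}{\varpi}
\newcommand{\Pf}{{\it Proof. }}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Proj}{{\rm Proj}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\sub}{\subset}

\begin{document}

\title[Arithmetic differential operators on semistable models]{Cohomology of arithmetic differential operators on semistable models of $\bbP^1$ and of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the cohomology of the sheaves of logarithmic arithmetic differential operators of finite level on every semistable model of the projective line. Such a model is $\sD^\dagger$-affine if its dual graph is a path, and in all other cases the first cohomology of $\sD^\dagger_\Q$ has infinite dimension. For a semistable model of an arbitrary flag variety we prove that affinity at any finite level is equivalent to the nefness of the logarithmic tangent sheaf. An example in dimension two shows that nefness is not necessary for $\sD^\dagger$-affinity.
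\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the cohomology of logarithmic arithmetic differential operators on a projective semistable scheme $\bbX$ over the ring of integers $\fro$ of a finite extension $L$ of $\Q_p$. Let $\frX$ be the formal completion of $\bbX$, let $\cT$ be the logarithmic tangent sheaf, and let $\cD^{(m)}$ be the sheaf of logarithmic differential operators of level $m$ on $\bbX$. We write $\sD^{(m)}_\frX$ for the $p$-adic completion of $\cD^{(m)}$, and put $\sD^\dagger_{\frX,\Q} = \varinjlim_m \sD^{(m)}_{\frX,\Q}$. If $\widehat{H}^i$ denotes the $p$-adic completion of $H^i$, there is an exact sequence
$$0 \ra \widehat{H}^0(\bbX,\cD^{(m)}) \ra H^0(\frX,\sD^{(m)}_\frX) \ra T_p\left(H^1(\bbX,\cD^{(m)})\right) \ra 0 \;,$$
where $T_p$ is the Tate module.

Patel, Schmidt and Strauch considered in \cite{PSS2} the models $\bbX_n$ of $\bbP^1$ whose dual graph is the ball of radius $n$ in the Bruhat--Tits tree, and they asked whether the $\frX_n$ are $\sD^\dagger$-affine. In \cite{PSS} they treated the model $\bbX_1$ over $\Z_p$. They proved that the Tate module above is zero, that $\widehat{H}^1(\bbX_1,\cD^{(m)})$ is not a torsion group, and, for $p>2$, that $H^1(\frX_1,\sD^\dagger_{\frX_1,\Q}) \neq 0$. Our first theorem settles these questions for all $p$, all $L$, and all semistable models.

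\vskip8pt

{\bf Theorem 1.} {\it Let $\bbX$ be a semistable model of $\bbP^1_L$, let $\Gamma$ be the dual graph of its geometric special fiber, and let $m \ge 0$.

\vskip5pt

(i) One has
$$H^1(\bbX,\cD^{(m)}) \simeq \bigoplus_{d \ge 1} H^1(\bbX,\cT^{\otimes d}) \;.$$
The summands are finite, and their elementary divisors are given by a formula in terms of $\Gamma$, cf. \ref{lengths}. The Tate module of this group vanishes, and $\widehat{H}^0(\bbX,\cD^{(m)}) = H^0(\frX,\sD^{(m)}_\frX)$.

\vskip5pt

(ii) Suppose that $\Gamma$ has a vertex of valence at least three. Then the canonical map $H^1(\frX,\sD^{(m)}_\frX) \ra \widehat{H}^1(\bbX,\cD^{(m)})$ is surjective but not injective, and each of the $L$-vector spaces
$$\widehat{H}^1(\bbX,\cD^{(m)})_\Q \;, \hskip12pt H^1(\frX,\sD^{(m)}_{\frX,\Q}) \;, \hskip12pt H^1(\frX,\sD^\dagger_{\frX,\Q})$$
has infinite dimension.

\vskip5pt

(iii) Otherwise $\Gamma$ is a path, the groups in (ii) vanish, and $\frX$ is $\sD^{(m)}_{\frX,\Q}$-affine and $\sD^\dagger_{\frX,\Q}$-affine.}

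\vskip8pt

In particular, $\frX_n$ is $\sD^\dagger$-affine only for $n=0$. For the models $\bbX_n$ the appendix gives the groups in (i) in closed form.

The graph $\Gamma$ is a path exactly when $\cT$ has non-negative degree on every component of the special fiber. In this form the criterion holds in all dimensions.

\vskip8pt

{\bf Theorem 2.} {\it Let $\bbX$ be a semistable model of a flag variety over $L$, or of any $\cD$-affine smooth projective variety. For each $m \ge 0$ the following are equivalent:

\vskip5pt

(a) $\cT$ is nef;

(b) $H^i(\frX,\sD^{(m)}_{\frX,\Q}) = 0$ for all $i>0$;

(c) $\frX$ is $\sD^{(m)}_{\frX,\Q}$-affine.

\vskip5pt

If these conditions hold, then $\frX$ is $\sD^\dagger_{\frX,\Q}$-affine.}

\vskip8pt

By Theorem 1 the last implication can be reversed for $\bbP^1$. It cannot be reversed in general.

\vskip8pt

{\bf Theorem 3.} {\it Let $\bbX$ be the blow-up of $\bbP^1_\fro \times \bbP^1_\fro$ along the curve $y = x^p$ in the special fiber. Then $\bbX$ is semistable and $\frX$ is $\sD^\dagger_{\frX,\Q}$-affine, but there is no $m$ for which $\frX$ is $\sD^{(m)}_{\frX,\Q}$-affine.}

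\vskip8pt

In dimension greater than one we do not know a numerical condition which is equivalent to $\sD^\dagger$-affinity.

The plan of splitting $H^1$ along the order filtration, and of summing torsion classes of growing order, is taken from \cite{PSS}. In place of the explicit lifting of symbols carried out there we use a factorization argument which works on all components at once. For the smooth models of projective spaces and flag varieties, affinity is a theorem of Huyghe \cite{Hu97}, \cite{Hu09}. Our proof of (a) $\Rightarrow$ (c) follows her strategy, with Fujita's vanishing theorem taking over the role of the group action. The affinity theorems of \cite{PSS4} and \cite{HPSS} concern other sheaves, which depend on a congruence level and on a morphism to a smooth model. Over a field, weaker positivity properties of $\cD$-affine varieties, such as uniruledness in characteristic zero, were obtained by Langer \cite{La}.

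\section{Logarithmic differential operators on semistable models}

\subsection{The sheaves $\cD^{(m)}$, $\sD^{(m)}$ and $\sD^\dagger$}

Let $\vpi$ be a uniformizer of $\fro$, let $k$ be the residue field, and let $v$ be the valuation with $v(\vpi)=1$. The length of an $\fro$-module is denoted by $\ell$.

\begin{para} A {\it semistable model} of a smooth projective $L$-variety $X$ of dimension $N \ge 1$ is a projective $\fro$-scheme $\bbX$ with generic fiber $X$ which is covered by {\it charts}. These are affine open subsets equipped with an \'etale morphism to
$$\Spec\left(\fro[t_0,\ldots,t_r,t_{r+1}^{\pm 1},\ldots,t_N^{\pm 1}]/(t_0 \cdots t_r - \vpi)\right)$$
for some $r \ge 0$. The scheme $\bbX$ is regular. We denote its special fiber by $Y$. On a chart, $t_1,\ldots,t_N$ are coordinates of the generic fiber, and $\cT$ has the basis $\theta_i = t_i \partial_{t_i}$, $1 \le i \le N$.

Put $q_d = q^{(m)}_d = \lfloor d/p^m \rfloor$, and $q_\nu! = \prod_i q_{\nu_i}!$ for a multi-index $\nu$. The sheaf of rings $\cD^{(m)}$ extends the usual sheaf $\cD_X$, and on a chart it is the free $\cO_\bbX$-module on the operators
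$$\theta^{\langle \nu \rangle} = q_\nu! \prod_{i=1}^N \binom{\theta_i}{\nu_i} = \frac{q_\nu!}{\nu!} \, t^\nu \partial_t^\nu \;,$$
cf. \cite[2.3]{Mo}, \cite[sec. 5]{PSS2}. Let $\cD^{(m)}_d$ be the subsheaf of operators of order at most $d$. If $\xi_i$ is the symbol of $\theta_i$, then $\gr\,\cD^{(m)}$ is the subalgebra of $\Sym(\cT)_\Q$ with basis $q_\nu! \xi^\nu/\nu!$. It is generated by the $\xi_i^{p^j}/(p^j)!$ with $j \le m$. Thus $\cD^{(m)}$ has noetherian rings of sections on charts.

By formal GAGA for the coherent sheaves $\cD^{(m)}_d$, the groups $H^i(\bbX,\cD^{(m)})$ are the groups denoted by $H^i(\frX,\cD^{(m)}_\frX)$ in \cite{PSS}.
\end{para}

\begin{para}\label{standard} We use the following standard facts, cf. \cite[3.2--3.4, 3.6]{Be1}. The sheaf $\sD^{(m)}_\frX$ is coherent, and it is flat over $\cD^{(m)}$. Every coherent $\sD^{(m)}_{\frX,\Q}$-module is of the form $\cM_\Q$ for a coherent $\sD^{(m)}_\frX$-module $\cM$ without $\vpi$-torsion. Such an $\cM$ is the projective limit of the quasi-coherent sheaves $\cM/\vpi^a\cM$, and it is acyclic on affine open subsets. Every coherent (that is, locally finitely presented) $\sD^\dagger_{\frX,\Q}$-module comes by extension of scalars from some finite level. It is therefore an inductive limit, over $m \gg 0$, of coherent $\sD^{(m)}_{\frX,\Q}$-modules. Cohomology on the noetherian space $\frX$ commutes with inductive limits.

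We call $\frX$ {\it affine} for one of the sheaves $\sD^{(m)}_{\frX,\Q}$, $\sD^\dagger_{\frX,\Q}$ if every coherent left module over this sheaf is generated by its global sections and has no higher cohomology.
\end{para}

\section{Global sections and cohomology on models of $\bbP^1$}\label{curves}

In this section $X = \bbP^1_L$, so that $\Gamma$ is a tree. All groups to be considered commute with finite unramified extensions of $L$, and the assertions can be checked after such an extension. We therefore assume that every component $C$ of $Y$ is isomorphic to $\bbP^1_k$, that all nodes are rational, and that every component has a rational point which is not a node. We write $b_C$ for the valence of $C$ in $\Gamma$.

Quasi-coherent sheaves on $\bbX$ have no cohomology in degrees greater than one. Hence $H^1$ is right exact, and $H^1(\cF)/\vpi^a H^1(\cF) = H^1(\cF/\vpi^a\cF)$.

\subsection{Splitting the order filtration away from a section}

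Let $x$ be any coordinate on $X$, and let $U_x \sub \bbX$ be the complement of the closure of the pole of $x$. Then $U_x$ misses exactly one point of $Y$. By Hensel's lemma every smooth rational point of $Y$ occurs in this way.

Given a component $C$, we can successively contract end components other than $C$, these being $(-1)$-curves. This gives a morphism $\bbX \ra \bbP^1_\fro$ which is an isomorphism at the generic point of $C$. Because ${\rm PGL}_2(\fro)$ acts transitively on $\bbP^1(L)$, we may assume that it is given by a function
$$x_C = (x-\alpha_C)/\beta_C \;, \hskip12pt \alpha_C \in L, \; \beta_C \in L^\times \;.$$
The order of vanishing along $C$ is then the Gauss valuation $v_C$ with respect to $x_C$. Put $\partial_x^{\langle d \rangle} = q_d!\,\partial_x^d/d!$. At the generic point of $C$ the sheaf $\cT$ is generated by $\beta_C\partial_x$, and $\cD^{(m)}$ has the basis $\beta_C^d \partial_x^{\langle d \rangle}$, $d \ge 0$.

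Regularity of a rational section of a vector bundle on $\bbX$ can be tested in codimension one. Let $U \sub U_x$ be open and let $f_d \in \cO(U \cap X)$ be finitely many functions. Then $\sum_d f_d \partial_x^{\langle d \rangle}$ belongs to $\cD^{(m)}(U)$ if and only if
\begin{equation}\label{gauss}
v_C(f_d) \ge d \cdot v(\beta_C)
\end{equation}
for all $d$ and all $C$ which meet $U$. The same inequalities say that $f_d \partial_x^{\otimes d} \in \cT^{\otimes d}(U)$. We thus get an isomorphism of $\cO$-modules
\begin{equation}\label{affine_split}
\cD^{(m)}|_{U_x} \stackrel{\simeq}{\lra} \bigoplus_{d \ge 0} \cT^{\otimes d}|_{U_x} \;, \hskip12pt \sum_d f_d \partial_x^{\langle d \rangle} \mapsto (f_d \partial_x^{\otimes d})_d \;.
\end{equation}
The leading term does not depend on $x$, and it defines the symbol sequence
\begin{equation}\label{symbol}
0 \lra \cD^{(m)}_{d-1} \lra \cD^{(m)}_d \lra \cT^{\otimes d} \lra 0 \;.
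\end{equation}

\subsection{The cohomology group $H^1(\bbX,\cT^{\otimes d})$}

In this section divisors are effective and supported on $Y$, except for the relative canonical divisor $K$. We have $\cT = \cO(-K)$, $C^2 = -b_C$ and $K \cdot C = b_C-2$. The numbers $h^i$ and $\chi$ are formed with lengths over $\fro$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(\cL|_Z) = \cL \cdot Z + \chi(\cO_Z) \;, \hskip12pt \chi(\cO_Z) = -\tfrac{1}{2}(K+Z) \cdot Z
\end{equation}
for a line bundle $\cL$ on $\bbX$. From $H^1(Y,\cO_Y)=0$ we get $H^1(\bbX,\cO_\bbX)=0$, hence $H^1(\cO_Z)=0$. So $\chi(\cO_Z)>0$ whenever $Z \neq 0$.

For $s \in H^0(\cL|_Z)$ there is a largest divisor $W \le Z$ with $s|_W = 0$, because divisors on $\bbX$ have no embedded points. We call it the {\it vanishing divisor} of $s$. Then $s$ is a section of $\cL(-W)|_{Z-W}$ whose restriction to every component of $Z-W$ is non-zero. Therefore
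\begin{equation}\label{van_div}
\cL(-W) \cdot C \ge 0 \hskip12pt \mbox{for all } C \le Z-W \;.
\end{equation}

The next lemma is the analogue of a formula known for generic line bundles on resolutions of surface singularities \cite{NN}. The argument is in the style of \cite{Ar}.

\begin{lemma}\label{h1} (a) For every line bundle $\cL$ and every divisor $E$ one has
$$h^1(\cL|_E) = \max_{0 \le Z \le E} \left(-\chi(\cL|_Z)\right) \;.$$

(b) If $\cL \cdot C \ge 0$ for all components $C$, then $H^1(\bbX,\cL)=0$.
\end{lemma}

\Pf (a) For $Z \le E$ we have $h^1(\cL|_E) \ge h^1(\cL|_Z) \ge -\chi(\cL|_Z)$. Choose $Z \le E$ minimal with $h^1(\cL|_Z) = h^1(\cL|_E)$. It suffices to show that $H^0(\cL|_Z)=0$. For $C \le Z$ consider
$$0 \ra \cL(C-Z)|_C \ra \cL|_Z \ra \cL|_{Z-C} \ra 0 \;.$$
By minimality the first sheaf has non-zero $H^1$, so its degree is at most $-2 = (K+C) \cdot C$. This means $(K+Z) \cdot C \ge \cL \cdot C$. Suppose that $\cL|_Z$ has a non-zero section, with vanishing divisor $W$, and put $Z' = Z-W \neq 0$. By \eqref{van_div} we get $(K+Z') \cdot C \ge 0$ for all $C \le Z'$. Hence $\chi(\cO_{Z'}) \le 0$, a contradiction.

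(b) By (a) and \eqref{RR} we have $H^1(\cL|_Y)=0$. Now apply Nakayama's lemma. \qed

\vskip8pt

For a family $z = (z_C)$ of integers, indexed by the vertices of $\Gamma$, put
$$\Phi_d(z) = \frac{2d+1}{2} \sum_C (b_C-2)z_C - \frac{1}{2} \sum_{\{C,C'\}} (z_C-z_{C'})^2 \;,$$
where the second sum runs over the edges of $\Gamma$.

\begin{prop}\label{lengths} For $d \ge 0$ the module $M_d = H^1(\bbX,\cT^{\otimes d})$ is finite, and for all $a \ge 0$
$$\ell(M_d/\vpi^a M_d) = \max\{\Phi_d(z) \;:\; 0 \le z_C \le a \mbox{ for all } C\} \;.$$
These numbers determine $M_d$ up to isomorphism. If $\Gamma$ is a path, then $M_d=0$.
\end{prop}

\Pf The module $M_d$ is finitely generated, and $M_d \otimes L = H^1(\bbP^1_L,\cO(2d)) = 0$. For $Z = \sum z_C C$ we have $Z^2 = -\sum (z_C-z_{C'})^2$, so \eqref{RR} gives $-\chi(\cT^{\otimes d}|_Z) = \Phi_d(z)$. The formula is now \ref{h1} (a) for $E = aY$. The number of cyclic summands of $M_d$ of length at least $a$ is $\ell(M_d/\vpi^aM_d) - \ell(M_d/\vpi^{a-1}M_d)$. The last assertion is \ref{h1} (b). \qed

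\subsection{The cohomology group $H^1(\bbX,\cD^{(m)})$}

\begin{lemma}\label{lift} For $d \ge 1$ the symbol map $H^0(\bbX,\cD^{(m)}_d) \ra H^0(\bbX,\cT^{\otimes d})$ is surjective.
\end{lemma}

\Pf A global section of $\cT^{\otimes d}$ has the form $f\partial_x^{\otimes d}$, where $f \in L[x]$ has degree at most $2d$ and $v_C(f) \ge d \cdot v(\beta_C)$ for all $C$. Over a finite extension $L'$ of $L$ we can write $f = f_1f_2$ with $\deg f_1 \le d+1$ and $\deg f_2 \le d-1$. Consider the composite operator
$$P = f_1 \circ \partial_x^{\langle d \rangle} \circ f_2 = \sum_{j=0}^d \frac{q_d!}{q_{d-j}!} \cdot f_1 \cdot \frac{f_2^{(j)}}{j!} \cdot \partial_x^{\langle d-j \rangle} \;.$$
Its symbol is $f\partial_x^{\otimes d}$. For $y = 1/x$ one has Bol's identity \cite{Bol}
$$\partial_x^d = (-1)^d \, y^{d+1} \circ \partial_y^d \circ y^{d-1} \;,$$
as one sees by applying both sides to the powers of $x$. Since $y^{d+1}f_1$ and $y^{d-1}f_2$ are polynomials in $y$, the operator $P$ is regular on all of $\bbP^1_{L'}$.

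The Gauss valuation $v_C$ extends to a valuation on $L'[x]$, and it satisfies $v_C(f_2^{(j)}/j!) \ge v_C(f_2) - j \cdot v(\beta_C)$. The coefficient of $\partial_x^{\langle d-j \rangle}$ in $P$ has therefore valuation at least
$$v_C(f_1)+v_C(f_2)-j \cdot v(\beta_C) = v_C(f) - j \cdot v(\beta_C) \ge (d-j)v(\beta_C) \;.$$
So $P$ satisfies \eqref{gauss} for all $C$. Finally, choose an $\fro$-linear retraction $\fro_{L'} \ra \fro$, extend it to $L' \ra L$, and apply it to $P \in H^0(X,\cD_X) \otimes_L L'$. The resulting operator has the same symbol and still satisfies \eqref{gauss}. It is thus a section of $\cD^{(m)}_d$ over $\bbX$. \qed

\begin{prop}\label{lift_mod} For all $a,d \ge 1$ the map $H^0(\cD^{(m)}_d|_{aY}) \ra H^0(\cT^{\otimes d}|_{aY})$ is surjective.
\end{prop}

\Pf Let $s \in H^0(\cT^{\otimes d}|_{aY})$. We use descending induction on its vanishing divisor $W \le aY$.

{\it First case: $W \ge aC$ for some component $C$.} Choose $x$ such that $U_x$ misses a smooth point of $Y$ lying on $C$. The section $s$ is zero near this point. We lift $s$ over $U_x$ by means of \eqref{affine_split} and extend the lift by zero.

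{\it Second case: $W+Y \le aY$.} By \eqref{van_div} the line bundle $\cL = \cT^{\otimes d}(-W)$ has non-negative degree on all components. As $\cL(-Y) \simeq \cL$, we get $H^1(\bbX,\cL(-Y))=0$ from \ref{h1} (b). The image of $s$ in $H^0(\cL|_Y)$ thus comes from some
$$\tilde{s} \in H^0(\bbX,\cL) \sub H^0(\bbX,\cT^{\otimes d}) \;.$$
The section $\tilde{s}$ can be lifted by \ref{lift}. The vanishing divisor of $s-\tilde{s}|_{aY}$ is at least $W+Y$, so this difference can be lifted by induction. \qed

\begin{thm}\label{direct_sum} For $d \ge 1$ the sequence \eqref{symbol} induces a split exact sequence
$$0 \ra H^1(\bbX,\cD^{(m)}_{d-1}) \ra H^1(\bbX,\cD^{(m)}_d) \ra M_d \ra 0 \;.$$
Consequently, $H^1(\bbX,\cD^{(m)}) \simeq \bigoplus_{d \ge 1} M_d$.
\end{thm}

\Pf The sequence is right exact, and by induction its terms are finite. By \ref{lift_mod} the first map is injective modulo $\vpi^a$ for every $a$. For large $a$ this says that it is injective. For arbitrary $a$ it says that the image is a pure submodule, and a pure submodule of a finite $\fro$-module is a direct summand. For the last assertion use $M_0=0$ and pass to the limit over $d$. \qed

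\subsection{$\widehat{H}^0(\bbX,\cD^{(m)}) = H^0(\frX,\sD^{(m)}_\frX)$ and the structure of $H^1(\frX,\sD^{(m)}_\frX)$}

Write $\bigoplus_d M_d = \bigoplus_{i \in I} \fro/\vpi^{e_i}$. Let $F$ be the free $\fro$-module on $I$, let $\widehat{F}$ be its completion, and let $\Delta$ be the diagonal operator with entries $\vpi^{e_i}$.

\begin{thm}\label{completed} (a) $T_pH^1(\bbX,\cD^{(m)}) = 0$ and $\widehat{H}^0(\bbX,\cD^{(m)}) = H^0(\frX,\sD^{(m)}_\frX)$.

(b) $H^1(\frX,\sD^{(m)}_\frX) \simeq \widehat{F}/\Delta\widehat{F}$.

(c) The canonical map $H^1(\frX,\sD^{(m)}_\frX) \ra \varprojlim_a H^1(\cD^{(m)}|_{aY}) = \widehat{H}^1(\bbX,\cD^{(m)})$ is surjective. It is not injective if the $e_i$ are unbounded.
\end{thm}

\Pf A direct sum of finite modules has no non-zero infinitely divisible element, so its Tate module is zero.

Let $A^\bullet$ be the alternating \v Cech complex of $\cD^{(m)}$ for a finite affine covering of $\bbX$. Its completion computes the cohomology of $\sD^{(m)}_\frX$. The module $H = H^0(\bbX,\cD^{(m)})$ is free, because the graded pieces of its order filtration are finite free modules. Choose cocycles $\gamma_i \in A^1$ which represent the generators of the summands $\fro/\vpi^{e_i}$, and choose elements of $A^0$ with coboundaries $\vpi^{e_i}\gamma_i$. These choices define a quasi-isomorphism
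$$\left[H \oplus F \stackrel{(0,\Delta)}{\lra} F\right] \lra A^\bullet \;.$$
Its cone is a bounded acyclic complex of torsion-free modules. It stays acyclic modulo every $\vpi^a$, and hence after completion. As $\Delta$ is injective on $\widehat{F}$, this proves (a) and (b).

The map in (c) becomes $\widehat{F}/\Delta\widehat{F} \ra \varprojlim_a F/(\Delta F + \vpi^a F)$. It is surjective, and its kernel is the closure of $\Delta\widehat{F}$ modulo $\Delta\widehat{F}$. Suppose $e_{i_1} < e_{i_2} < \ldots$. The vector with entry $\vpi^{e_{i_j}}$ at $i_j$, for all $j$, and with entry zero elsewhere lies in this closure but not in $\Delta\widehat{F}$. \qed

\subsection{$H^1(\frX,\sD^\dagger_{\frX,\Q})$ has infinite dimension if $\Gamma$ is not a path}

\begin{thm}\label{dagger} Suppose that $b_C \ge 3$ for some component $C$.

(a) For every $m$ the spaces $\widehat{H}^1(\bbX,\cD^{(m)})_\Q$ and $H^1(\frX,\sD^{(m)}_{\frX,\Q})$ have infinite dimension. In particular, the $e_i$ are unbounded.

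(b) The spaces $\varinjlim_m \widehat{H}^1(\bbX,\cD^{(m)})_\Q$ and $H^1(\frX,\sD^\dagger_{\frX,\Q})$ have infinite dimension.
\end{thm}

\Pf By \ref{completed} (c) it suffices to treat the groups $\widehat{H}^1$.

{\it Classes of large order.} For $d \ge 3$ put $a_d = \lfloor d/3 \rfloor$ and $Q_d = H^1(\cT^{\otimes d}|_{a_dC})$. Since $b_C-2 \ge b_C/3 \ge 1$, we have
$$\ell(Q_d) \ge -\chi(\cT^{\otimes d}|_{a_dC}) = \frac{a_d}{2}\Big((2d+1)(b_C-2)-a_db_C\Big) \ge \frac{a_d \, d}{2} \;.$$
On the other hand $Q_d$ is a quotient of $M_d$, and by \ref{lengths} the latter is generated by $\ell(M_d/\vpi M_d) = O(d)$ elements. Hence there is $\varepsilon>0$ such that every $Q_d$ contains an element $y_d$ with $\ell(\fro y_d) \ge 3\varepsilon d$.

{\it Maps compatible with the change of level.} Choose $x$ with $C \sub U_x$. Then \eqref{affine_split} gives a surjection of sheaves $\cD^{(m)} \ra \bigoplus_{d \ge 3} \cT^{\otimes d}|_{a_dC}$. It induces a surjection $H^1(\bbX,\cD^{(m)}) \ra \bigoplus_{d \ge 3} Q_d$, which extends by continuity to
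$$\rho^{(m)} = (\rho^{(m)}_d)_d: \; \widehat{H}^1(\bbX,\cD^{(m)}) \lra \prod_{d \ge 3} Q_d \;.$$
Let $c$ be a class of level $m$, and let $c'$ be its image in level $m' \ge m$. The definition of \eqref{affine_split} shows that
\begin{equation}\label{level_change}
\rho^{(m')}_d(c') = \frac{q^{(m)}_d!}{q^{(m')}_d!} \cdot \rho^{(m)}_d(c) \;.
\end{equation}

(a) Choose $c_d \in H^1(\bbX,\cD^{(m)})$ such that $\rho^{(m)}(c_d)$ has the entry $y_d$ at $d$ and is zero elsewhere. Let $J_1, J_2, \ldots$ be pairwise disjoint infinite sets of integers $\ge 3$, and put
$$c(J_i) = \sum_{d \in J_i} \vpi^{\lfloor \varepsilon d \rfloor}c_d \; \in \; \widehat{H}^1(\bbX,\cD^{(m)}) \;.$$
For $d \in J_i$ the map $\rho^{(m)}_d$ sends a finite sum $\sum_j \lambda_j c(J_j)$, with $\lambda_j \in \fro$, to $\lambda_i \vpi^{\lfloor \varepsilon d \rfloor} y_d$. If $\lambda_i \neq 0$, this is non-zero for large $d \in J_i$. So the $c(J_i)$ are linearly independent.

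(b) We carry out this construction at a level $m$ so large that $v(p)/((p-1)p^m) \le \varepsilon$. Then $v(q^{(m)}_d!) \le \varepsilon d$ for all $d$. By \eqref{level_change}, the passage to any level $m' \ge m$ multiplies the $d$-th entry by an element of valuation at most $\varepsilon d$. The result is still non-zero as soon as $\varepsilon d > v(\lambda_i)$. So the $c(J_i)$ stay linearly independent at every level $m' \ge m$, and hence in the limit. \qed

\vskip8pt

The results \ref{lengths}, \ref{direct_sum}, \ref{completed} and \ref{dagger} prove Theorem 1, apart from the affinity in (iii). The latter is a special case of \ref{sufficient} below, because $\cT \cdot C = 2-b_C$.

\section{Affinity of semistable models of flag varieties}

From now on $N$ is arbitrary. We assume that $X$ is $\cD$-affine, i.e., that every quasi-coherent $\cD_X$-module is generated by its global sections and has no higher cohomology. Flag varieties have this property by \cite{BB}.

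Let $\pi: \bbP(\cT) = \Proj(\Sym(\cT)) \ra \bbX$ be the projection. We call $\cT$ {\it nef} if $\cO(1)$ has non-negative degree on every integral closed curve in the special fiber of $\bbP(\cT)$. The sheaf $\cD^{(m)} \otimes \Q$ is the direct image of $\cD_X$ under the affine morphism $X \ra \bbX$, and we write $\cD_\Q$ for its sheaf-theoretic restriction to the space $\frX$.

\subsection{$\frX$ is $\sD^{(m)}_{\frX,\Q}$-affine if $\cT$ is nef}

Fix an ample and globally generated line bundle $\cH$ on $\bbX$, and put $\cM(r) = \cH^{\otimes r} \otimes_\cO \cM$ in this subsection.

We will use Fujita's vanishing theorem \cite{Fu}, which holds in every characteristic: if $\cF$ is a coherent sheaf and $\cA$ an ample line bundle on a projective scheme over a field, then there is $n_0$ such that $H^i(\cF \otimes \cA^{\otimes n_0} \otimes \cL) = 0$ for all $i>0$ and all nef line bundles $\cL$.

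\begin{prop}\label{twist} Suppose that $\cT$ is nef. Let $\cM$ be a coherent $\sD^{(m)}_\frX$-module without $\vpi$-torsion, and let $\cE$ be a vector bundle on $\frX$. For $r \gg 0$ the following hold.

(a) $H^i(\frX,\cE \otimes \cM(r)) = 0$ for all $i>0$.

(b) $\cM$ is a quotient of a finite sum of copies of $\sD^{(m)}_\frX \otimes \cH^{\otimes -r}$.
\end{prop}

\Pf (a) {\it The graded ring.} Put $\cS = \gr\,\cD^{(m)}/\vpi$, and let $\xi_{i,j} \in \cS$ be the class of $\xi_i^{p^j}/(p^j)!$. On a chart we have
$$\cS = \cO_Y[\xi_{i,j} : 1 \le i \le N, \, 0 \le j \le m]/(\xi_{i,j}^p : j<m) \;.$$
Let $\cJ$ be the ideal generated by the homogeneous elements of degrees $1,\ldots,p^m-1$. It is locally generated by the $\xi_{i,j}$ with $j<m$, so it is nilpotent. Modulo $\cJ$ the map $\xi \mapsto \xi^{p^m}/(p^m)!$ is additive and $p^m$-linear. It induces an isomorphism $\Sym(\cV) \simeq \cS/\cJ$, where $\cV$ is the pull-back of $\cT|_Y$ by the $m$-th power of the absolute Frobenius. The bundle $\cV$ is nef, being a pull-back of a nef bundle.

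{\it Graded modules.} Let $\cG = \bigoplus_d \cG_d$ be a quasi-coherent graded $\Sym(\cV)$-module of finite type, and let $\widetilde{\cG}$ be the associated coherent sheaf on $\bbP(\cV)$. There is $d_0$ such that for $d \ge d_0$ and all $i$ and $r$
$$H^i(Y,\cG_d \otimes \cH^{\otimes r}) = H^i(\bbP(\cV),\widetilde{\cG} \otimes \cO_{\bbP(\cV)}(d) \otimes \cH^{\otimes r}) \;.$$
Choose $b$ such that $\cA = \cO_{\bbP(\cV)}(1) \otimes \cH^{\otimes b}$ is ample. By Fujita's theorem the right hand side vanishes for $i>0$, $d \ge n_0$ and $r \ge bn_0$. Serre's theorem takes care of the finitely many remaining $d$. Thus $\cG(r)$ is acyclic for $r \gg 0$.

The same then holds for a graded $\cS$-module of finite type. Indeed, we can filter it by the powers of $\cJ$ and decompose the quotients according to the degree modulo $p^m$.

{\it Passage to $\cM$.} The module $\overline{\cM} = \cM/\vpi\cM$ is generated over $\cD^{(m)}$ by a coherent $\cO_Y$-submodule $\cF$. For the filtration by the $\cD^{(m)}_d\cF$, the $\cS$-module $\cE \otimes \gr\,\overline{\cM}$ is of finite type. Hence $\cE \otimes \overline{\cM}(r)$ is acyclic for $r \gg 0$. The \v Cech complex of $\cE \otimes \cM(r)$ for a finite affine covering is complete and torsion-free, and modulo $\vpi$ it is exact in positive degrees. By successive approximation it is itself exact in positive degrees.

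(b) For $r \gg 0$ finitely many global sections generate $\cF(r)$. By (a) they lift to $\cM(r)$. The lifts define a map $(\sD^{(m)}_\frX \otimes \cH^{\otimes -r})^{\oplus n} \ra \cM$ which is surjective modulo $\vpi$, and hence surjective. \qed

\vskip8pt

The twist is removed by the following form of the splitting argument of Beilinson and Bernstein \cite{BB}.

\begin{lemma}\label{summand} Let $r \ge 0$. Every $\cD_\Q$-module $\cN$ is, as a sheaf of abelian groups, a direct summand of a finite sum of copies of $\cN(r)$.
\end{lemma}

\Pf Generating sections of $\cH^{\otimes r}$ give a surjection $(\cD_X \otimes \cH^{\otimes -r})^{\oplus n} \ra \cD_X$ of left $\cD_X$-modules. As $X$ is $\cD$-affine, the section $1$ lifts, so the surjection splits. We obtain a split surjection $(\cD_\Q \otimes \cH^{\otimes -r})^{\oplus n} \ra \cD_\Q$, to which we apply ${\mathcal H}om_{\cD_\Q}(-,\cN)$. \qed

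\begin{thm}\label{sufficient} If $\cT$ is nef, then $\frX$ is $\sD^{(m)}_{\frX,\Q}$-affine for all $m$, and it is $\sD^\dagger_{\frX,\Q}$-affine.
\end{thm}

\Pf By \ref{standard}, \ref{twist} (a) and \ref{summand}, coherent $\sD^{(m)}_{\frX,\Q}$-modules are acyclic. Since $X$ is $\cD$-affine, $\cD_X \otimes \cH^{\otimes -r}$ is a quotient of a finite free $\cD_X$-module. So $\sD^{(m)}_{\frX,\Q} \otimes \cH^{\otimes -r}$ is generated by global sections, and by \ref{twist} (b) the same is true for every coherent module. Both properties pass to $\sD^\dagger_{\frX,\Q}$ by \ref{standard}. \qed

\subsection{The higher cohomology of $\sD^{(m)}_{\frX,\Q}$ does not vanish if $\cT$ is not nef}

We first show that, in the absence of higher cohomology, the coefficients of a global operator can be prescribed at a point, up to a fixed power of $\vpi$. We then show that a curve of negative degree in $\bbP(\cT)$ prevents this.

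\begin{para} {\it Transposition.} Put $\omega = \det \cT^\vee$ and $\sD_\omega = \omega \otimes \sD^{(m)}_\frX \otimes \omega^{-1}$. On a chart we trivialize $\omega$ by $d\log t_1 \wedge \ldots \wedge d\log t_N$, and we write sections of $\sD_\omega$ accordingly as $\sum a_\nu \theta^{\langle \nu \rangle}$, with $a_\nu \ra 0$. In this trivialization the canonical anti-isomorphism $\cD_X \ra \omega \otimes \cD_X \otimes \omega^{-1}$ fixes functions and sends $\theta_i$ to $-\theta_i$. It preserves the operators of level $m$, because $\binom{-\theta}{n}$ is a $\Z$-linear combination of the $\binom{\theta}{j}$ with $j \le n$. It thus induces an anti-isomorphism $\sD^{(m)}_\frX \ra \sD_\omega$.
\end{para}

\begin{lemma}\label{interpolation} Suppose that $H^i(\frX,\sD^{(m)}_{\frX,\Q}) = 0$ for all $i>0$. Let $\zeta$ be a closed point of $X$ whose specialization lies in a given chart. Then there is an integer $c \ge 0$ with the following property. For every multi-index $\mu$ there is $P \in H^0(\frX,\sD_\omega)$ whose coefficients on this chart satisfy $a_\mu(\zeta) = \vpi^c$ and $a_\nu(\zeta)=0$ for $\nu \neq \mu$.
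\end{lemma}

\Pf A coherent $\cD_X$-module $M$ defines a $\cD_\Q$-module, and we let $\widehat{M}$ be its extension of scalars to $\sD^{(m)}_{\frX,\Q}$. The functor $M \mapsto \widehat{M}$ is exact by \ref{standard}. Write $M$ as a quotient of a finite free $\cD_X$-module, with kernel $M'$. The hypothesis gives $H^i(\widehat{M}) \simeq H^{i+1}(\widehat{M'})$ for $i>0$. By descending induction on $i$, all the $\widehat{M}$ are acyclic.

Let $\cI$ be the ideal of the closure of $\zeta$, and take $M = \cD_X\cI$. After transposition we find that
$$H^0(\frX,\sD_\omega)_\Q \lra H^0(\frX,\sD_{\omega,\Q}/\cI\sD_{\omega,\Q})$$
is surjective. The sheaf on the right is supported at one point. Therefore $P \mapsto (a_\nu(\zeta))_\nu$ maps $H^0(\frX,\sD_\omega)_\Q$ onto the space of all families in the residue field of $\zeta$ which tend to zero. This is a continuous map of Banach spaces, and the unit ball of its source is $H^0(\frX,\sD_\omega)$. The open mapping theorem provides $c$. \qed

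\begin{para}\label{pairing} {\it Principal parts.} Let $\cP^n$ be the sheaf of logarithmic principal parts of order $n$, without divided powers. Let $R$ be a flat $\fro$-algebra with a morphism from $\Spec(R)$ to a chart, and let $\widehat{R}$ be its $\vpi$-adic completion. Then
$$\cP_R := \varprojlim_n R \otimes \cP^n = R[[\tau_1,\ldots,\tau_N]] \;, \hskip12pt \tau_i = t_i^{-1} \otimes t_i - 1 \;.$$
This ring, its ideal $(\tau)$, and the isomorphism $(\tau)/(\tau)^2 \simeq R \otimes \cT^\vee$, $\tau_i \mapsto d\log t_i$, do not depend on the chart. Neither does the usual pairing of operators with principal parts. We extend it to $\sD^{(m)}_\frX$ and $\cP_R[1/p]$, with values in $\widehat{R}[1/p]$. With $\tau^{\{\nu\}} = \tau^\nu/q_\nu!$ it reads
$$\Big\langle \sum a_\nu \theta^{\langle \nu \rangle}, \sum g_\nu \tau^{\{\nu\}} \Big\rangle = \sum a_\nu g_\nu \;.$$
Call $\sum g_\nu \tau^{\{\nu\}} \in \cP_R[1/p]$ {\it integral} if all $g_\nu$ lie in $R$. The integral elements form a ring, because $q_\mu! \, q_\nu!$ divides $q_{\mu+\nu}!$. For $G$ in the ideal $(\tau)$ of $\cP_R$ put $G^{\{d\}} = G^d/q_d!$. By \cite[1.1.3]{Be1},
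\begin{equation}\label{binomial}
(G+G')^{\{d\}} = \sum_{j=0}^d c_{d,j} \, G^{\{d-j\}} {G'}^{\{j\}} \hskip10pt \mbox{with} \hskip10pt c_{d,j} = \binom{d}{j}\frac{q_j! \, q_{d-j}!}{q_d!} \in \Z_p \;.
\end{equation}
It follows that $G^{\{d\}}$ is integral. Indeed, this is clear if $G$ is a monomial, and each coefficient of $G^{\{d\}}$ involves only finitely many monomials of $G$.
\end{para}

\begin{para}\label{setup} {\it The functions $g_d(P)$.} Suppose that $\cO(1)$ has negative degree on an integral closed curve $C$ in the special fiber of $\bbP(\cT)$. Let $(R,\frm)$ be the local ring of $\bbP(\cT)$ at the generic point of $C$. Note that $\vpi \in \frm$.

Cover $C$ by affine open subsets $V_0,\ldots,V_l$ of $\bbP(\cT)$ which all meet $C$. We choose them so small that each $V_\alpha$ lies over a chart, with parameters $\tau_\alpha$, and that $\cO(-1) \sub \pi^*\cT^\vee$ has a generator $\lambda_\alpha$ on $V_\alpha$. Let $\phi_\alpha$ be the linear form in $\tau_\alpha$, with coefficients in $\cO(V_\alpha)$, which corresponds to $\lambda_\alpha$. We may assume that one of the variables, say $\tau_{0,i}$, has coefficient $1$ in $\phi_0$.

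For $P \in H^0(\frX,\sD_\omega)$ let $P_\alpha$ be its expression on the chart with index $\alpha$, and put
$$g_d(P) = \langle P_0, \phi_0^{\{d\}} \rangle \; \in \; \widehat{\cO(V_0)} \;.$$
\end{para}

\begin{prop}\label{decay} For every $a \ge 1$ there is $d_0$ such that $g_d(P)$ maps to zero in $R/\frm^a$ for all $d \ge d_0$ and all $P \in H^0(\frX,\sD_\omega)$.
\end{prop}

\Pf {\it Change of chart.} Write $\lambda_0 = u_\alpha\lambda_\alpha$ with $u_\alpha \in R^\times$. Then
$$\phi_0 = u_\alpha(\phi_\alpha + \psi_\alpha) \hskip10pt \mbox{with} \hskip10pt \psi_\alpha \in (\tau)^2 \sub \cP_R \;.$$
If $h_\alpha$ is the ratio of the two trivializations of $\omega$, then $P_0 = h_\alpha^{-1}P_\alpha h_\alpha$. Hence $\langle P_0,G \rangle = \langle P_\alpha, w_\alpha G \rangle$ for all $G$, where $w_\alpha = h_\alpha^{-1} \otimes h_\alpha \in \cP_R$. Expand
$$w_\alpha \psi_\alpha^{\{j\}} = \sum_{|\nu| \ge 2j} \gamma_{\alpha,j,\nu} \, \tau_\alpha^{\{\nu\}} \;.$$
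The coefficients $\gamma_{\alpha,j,\nu}$ lie in $R$ by \ref{pairing}, and they depend neither on $d$ nor on $P$. From \eqref{binomial} we get, in $\widehat{R}$,
\begin{equation}\label{expansion}
u_\alpha^{-d} g_d(P) = \sum_{j=0}^d \sum_{|\nu| \ge 2j} \gamma_{\alpha,j,\nu} \cdot c_{d,j} \, \langle P_\alpha, \phi_\alpha^{\{d-j\}} \tau_\alpha^{\{\nu\}} \rangle \;.
\end{equation}
The pairings on the right belong to $\widehat{\cO(V_\alpha)}$, again by \ref{pairing}.

{\it A bound independent of $d$.} Since $w_\alpha\psi_\alpha^j \in \cP_R$, we have $\gamma_{\alpha,j,\nu} \in (q_\nu!/q_j!)R$. For $|\nu| \ge 2j$, Legendre's formula gives
$$v_p(q_\nu!/q_j!) \ge \frac{|\nu|}{2(p-1)p^m} - O(\log(2+|\nu|)) \;.$$
So only finitely many $\gamma_{\alpha,j,\nu}$ are non-zero in $R/\frm^a$.

Let $\mathcal{K}$ be the constant sheaf $R/\frm^a$ on $C$, viewed as a quasi-coherent sheaf on $\bbP(\cT)$. It is the filtered union of its coherent subsheaves. Hence there is a coherent subsheaf $\cG \sub \mathcal{K}$ such that $\cG(V_\alpha)$ contains the classes of all $\gamma_{\alpha,j,\nu}$, for every $\alpha$. By \eqref{expansion} the class of
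$$g_d(P) \otimes \lambda_0^{-d} = u_\alpha^{-d}g_d(P) \otimes \lambda_\alpha^{-d}$$
is a global section of $\cG \otimes \cO(d)$, for all $d$ and $P$.

The subsheaves $\cG \cap \frm^n\mathcal{K}$ form a finite filtration of $\cG$ whose quotients are torsion-free coherent $\cO_C$-modules. Each of these embeds in a finite sum of line bundles on $C$. As $\cO(1)$ has negative degree on $C$, it follows that $H^0(\cG \otimes \cO(d)) = 0$ for $d \gg 0$. \qed

\begin{thm}\label{necessary} If $\cT$ is not nef, then for every $m$ there is $i>0$ with $H^i(\frX,\sD^{(m)}_{\frX,\Q}) \neq 0$.
\end{thm}

\Pf We keep the notation of \ref{setup}. Let $z \in C \cap V_0$ be a closed point at which $C$ is regular. Since $\bbP(\cT)$ is flat over $\fro$, there are a finite extension $L'/L$ and an $\fro$-morphism $s: \Spec(\fro_{L'}) \ra V_0$ which maps the closed point to $z$. Let $\zeta \in X$ be the image of the generic point under $\pi \circ s$.

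Suppose that $\sD^{(m)}_{\frX,\Q}$ is acyclic, and let $c$ be given by \ref{interpolation} for $\zeta$ and the chart with index $0$. The coefficient of $\tau_{0,i}^{\{d\}}$ in $\phi_0^{\{d\}}$ is $1$. So for every $d$ there is $P^{[d]} \in H^0(\frX,\sD_\omega)$ with
$$s^*g_d(P^{[d]}) = \vpi^c \;.$$
Choose $a$ such that $\vpi^c \notin \frm_{L'}^a$, where $\frm_{L'}$ is the maximal ideal of $\fro_{L'}$. Both $\bbP(\cT)$ and $C$ are regular at $z$. The ideal $\mathfrak{p}$ of $C$ in $\cO_{\bbP(\cT),z}$ is thus generated by a regular sequence, and hence $\frm^a \cap \cO_{\bbP(\cT),z} = \mathfrak{p}^a$. By \ref{decay}, for large $d$ the function $g_d(P^{[d]})$ is zero modulo $\mathfrak{p}^a$. Therefore $s^*g_d(P^{[d]}) \in \frm_{L'}^a$, a contradiction. \qed

\vskip8pt

Theorem 2 follows from \ref{sufficient} and \ref{necessary}, the implication (c) $\Rightarrow$ (b) being trivial.

\begin{rem} Let $\bbX$ be the blow-up of $\bbP^N_\fro$, $N \ge 2$, in two or more rational points of the special fiber. Consider the strict transform of a line through $j \ge 2$ of these points. Its normal bundle in the strict transform of $\bbP^N_k$ is $\cO(1-j)^{\oplus (N-1)}$, and this is a quotient of the restriction of $\cT$. So $\sD^{(m)}_{\frX,\Q}$ has non-zero higher cohomology for every $m$.
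\end{rem}

\subsection{A $\sD^\dagger$-affine model for which $\cT$ is not nef}

Put $\bbS = \bbP^1_\fro \times \bbP^1_\fro$. Let $\bbX$ be the blow-up of $\bbS$ along the curve $y=x^p$ in $\bbS_k$. Let $\bbX'$ be the blow-up of a second copy of $\bbS$, with coordinates $(x',y)$, along the diagonal $y=x'$ of $\bbS_k$. Blowing up commutes with flat base change, so $x' = x^p$ defines a finite flat morphism $u: \bbX \ra \bbX'$ of degree $p$. On special fibers it is a homeomorphism, which we use to identify the spaces $\frX$ and $\frX'$.

Both models are covered by open subsets of products $\bbA^1 \times \bbW$, where $\bbW$ is $\bbA^1$ or $\Spec(\fro[t_0,t_1]/(t_0t_1-\vpi))$, in such a way that $u$ is the $p$-th power map on the first factor. Over the $(x',y)$-plane one takes $(y-x')/\vpi$, resp. $t_1 = y-x'$, as coordinate on $\bbW$. One does the same over the $(1/x',1/y)$-plane, and away from the center of the blow-up one takes $y^{\pm 1}$. In particular, both models are semistable.

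\begin{lemma}\label{example_nef} The logarithmic tangent sheaf $\cT'$ of $\bbX'$ is nef. The logarithmic tangent sheaf $\cT$ of $\bbX$ is not nef.
\end{lemma}

\Pf Over the $(x',y)$-plane the coordinates just given show that
$$\cT' = \cO \cdot (\partial_{x'}+\partial_y) \oplus (\vpi,y-x')\cO \cdot \partial_y \;.$$
Consider the vector fields $A(x')\partial_{x'} + B(y)\partial_y$, where $A$ and $B$ are polynomials over $\fro$ of degree at most two with $A \equiv B \bmod \vpi$. Over this plane they are sections of $\cT'$, and they generate it. They form a module which is stable under the diagonal action of ${\rm PGL}_2(\fro)$, and the translates of the plane cover $\bbS$. So $\cT'$ is globally generated, hence nef.

Similarly, over the $(x,y)$-plane,
$$\cT = \cO \cdot (\partial_x + px^{p-1}\partial_y) \oplus (\vpi,y-x^p)\cO \cdot \partial_y = \cO \cdot \partial_x \oplus (\vpi,y-x^p)\cO \cdot \partial_y \;,$$
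and the same holds in the coordinates $(1/x,1/y)$. Hence
$$\cT = {\rm pr}_1^*\cT_{\bbP^1} \oplus ({\rm pr}_2^*\cT_{\bbP^1})(-E) \;,$$
where $E$ is the exceptional divisor. On the curve $y=0$ in the strict transform of $\bbS_k$ the second summand has degree $-p$. \qed

\vskip8pt

Put $\cE = u_*\cO_\frX$ and $\sE^{(m)} = \cE \otimes \sD^{(m)}_{\frX'} \otimes \cE^\vee$, the tensor products being taken over $\cO_{\frX'}$. This sheaf of rings is locally a matrix algebra over $\sD^{(m)}_{\frX'}$, and it acts on $\cE = \cO_\frX$.

\begin{lemma}\label{sandwich} For $m \ge 1$ one has $\sD^{(m)}_\frX \sub \sE^{(m)} \sub \sD^{(m+1)}_\frX$ as sheaves of operators on $\cO_\frX$.
\end{lemma}

\Pf Let $\varphi$ be the endomorphism $x \mapsto x^p$ of $\bbA^1$ over $\Z/p^a$. Berthelot's Frobenius descent \cite[2.3.6, 2.5.2]{Be2} gives a canonical isomorphism of rings
$$\cD^{(m+1)}_{\bbA^1} \simeq \varphi_*\cO \otimes \cD^{(m)}_{\bbA^1} \otimes (\varphi_*\cO)^\vee \;,$$
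compatible with the actions on $\cO$ and with varying $a$. On $\bbA^1 \times \bbW$ the sheaf of operators of level $m$ is the external tensor product of those of the factors. Modulo $p^a$ the sheaf $\sE^{(m)}$ is therefore locally $\cD^{(m+1)}_{\bbA^1} \boxtimes \cD^{(m)}_\bbW$. In the limit over $a$ we get locally defined homomorphisms $\sD^{(m)}_\frX \ra \sE^{(m)} \ra \sD^{(m+1)}_\frX$ which respect the actions on $\cO_\frX$. These actions are faithful, since an operator $\sum a_\nu\theta^{\langle \nu \rangle}$ is determined by its values on the monomials $t^\mu$. So the homomorphisms are injective, and they glue. \qed

\begin{thm}\label{example} The model $\frX$ is $\sD^\dagger_{\frX,\Q}$-affine, although $\sD^{(m)}_{\frX,\Q}$ has non-zero higher cohomology for every $m$.
\end{thm}

\Pf The second assertion follows from \ref{example_nef} and \ref{necessary}.

By \ref{sandwich} we have $\sD^\dagger_{\frX,\Q} = \cE \otimes \sD^\dagger_{\frX',\Q} \otimes \cE^\vee$. By Morita equivalence, every coherent $\sD^\dagger_{\frX,\Q}$-module is of the form $\cE \otimes \cN$ with a coherent $\sD^\dagger_{\frX',\Q}$-module $\cN$. Write $\cN = \varinjlim_m \cN_m$ with coherent $\sD^{(m)}_{\frX',\Q}$-modules $\cN_m$.

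Choose an ample and globally generated line bundle $\cH'$ on $\bbX'$. As $\cT'$ is nef, \ref{twist} (a) shows that $\cE \otimes {\cH'}^{\otimes r} \otimes \cN_m$ is acyclic for $r \gg 0$. Now $\cE \otimes \cN_m$ is a module over $\sE^{(m)}_\Q$, and hence, by \ref{sandwich}, over the sheaf $\cD_\Q$ of $\bbX$. We can thus apply \ref{summand} on $\bbX$, with $\cH = u^*\cH'$, and conclude that $\cE \otimes \cN_m$ is acyclic. In the limit, $\cE \otimes \cN$ is acyclic.

By \ref{sufficient}, $\cN$ is generated by global sections. So $\cE \otimes \cN$ is a quotient of a sum of copies of $\cE \otimes \sD^\dagger_{\frX',\Q}$. This module is generated over $\sD^\dagger_{\frX,\Q}$ by the global section $1 \otimes 1$, because $1$ is locally part of a basis of $\cE$. \qed

\vskip8pt

This proves Theorem 3.

\section{Appendix: a closed formula for $H^1(\bbX_n,\cD^{(m)}_d)$}

\subsection{The elementary divisors}

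Let $q$ be the cardinality of $k$. Put $\bbX_0 = \bbP^1_\fro$, and let $\bbX_n$ be the blow-up of $\bbX_{n-1}$ in the smooth $k$-rational points of its special fiber. Then $\Gamma$ is the ball of radius $n$ in the $(q+1)$-regular tree. For $1 \le j \le n$ it has $r_j = (q+1)q^{j-1}$ vertices at distance $j$ from the center.

\begin{prop} Let $n,d \ge 1$. List the positive numbers among
$$t \cdot r_j - 2d - 1 \;, \hskip12pt 1 \le t \le d \;, \; 1 \le j \le n \;,$$
with multiplicities, as $\mu_1 \ge \mu_2 \ge \ldots$, and continue the list by zeros. Then
$$M_d = H^1(\bbX_n,\cT^{\otimes d}) \simeq \bigoplus_{a \ge 1} (\fro/\vpi^a)^{\oplus (\mu_a-\mu_{a+1})} \;,$$
and $H^1(\bbX_n,\cD^{(m)}_d) \simeq M_1 \oplus \ldots \oplus M_d$ for every $m$.
\end{prop}

\Pf By \ref{lengths} and \ref{direct_sum} we have to show that the maximum of $\Phi_d(z)$, for $0 \le z_C \le a$, is $\mu_1 + \ldots + \mu_a$. Comparing the contributions of each edge gives
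$$\Phi_d(\min(z,z')) + \Phi_d(\max(z,z')) \ge \Phi_d(z)+\Phi_d(z') \;.$$
So there is a smallest $z$ at which the maximum is attained. It is invariant under the automorphisms of $\Gamma$, and thus has a constant value $z_j$ at distance $j$ from the center.

Replacing $z_j$ by $\max_{i \ge j} z_i$ does not decrease $\Phi_d$. Indeed, this keeps the values at the ends, does not lower the values at the other vertices (where $b_C>2$), and does not increase any $|z_{j-1}-z_j|$. Subtracting the constant $z_n$ does not decrease $\Phi_d$ either, because $\sum_C (b_C-2) = -2$. We may therefore restrict to those $z$ with $z_n=0$, $s_j := z_{j-1}-z_j \ge 0$ and $\sum s_j \le a$.

The sum of $b_C-2$ over the ball of radius $j-1$ is $r_j-2$. Hence
$$\Phi_d(z) = \sum_{j=1}^n \frac{(2d+1)(r_j-2)s_j - r_js_j^2}{2} = \sum_{j=1}^n \sum_{i=1}^{s_j} \Big((d+1-i)r_j-2d-1\Big) \;.$$
For fixed $j$ the terms decrease with $i$. The maximum is thus obtained by taking the $a$ largest positive terms, or all positive terms if there are fewer than $a$. \qed

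\begin{rem} For $L=\Q_2$ and $n=d=2$ the list is $7,1,1$, so that $M_2 \simeq (\Z/2)^{\oplus 6} \oplus \Z/8$. For $L=\Q_p$ and $n=1$ the formula reproduces the tables computed by machine in the appendix of the 2014 preprint version of \cite{PSS}. The only exception is the entry $10 \times 3^2$ for $p=3$ and $d=8$, which should read $20 \times 3^2$.
\end{rem}

\end{document}
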